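# A short proof of the decay estimates for an anti-plane lattice crack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buze, Hudson and Ortner proved existence, stability and far-field decay for an atomistic anti-plane crack in the square lattice. Most of their proof is spent estimating the Green's function of the cracked lattice. We write this function as the perfect-lattice Green's function plus a sum of products of translates of one explicit function. One summation by parts then gives the estimate, with no loss in the exponent. We also deduce their theorems on the nonlinear model. The proofs are self-contained and use no elliptic regularity theory.

## 1. Results and previous work

### Setting

Identify $\mathbb R^2$ with $\mathbb C$. Thus $m+n$, for $n\in\mathbb Z$, is a horizontal translate of $m=(m_1,m_2)$, and $\bar m$ is its mirror image. Let $\Lambda=(\mathbb Z+\frac12)^2$.

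A *bond* is a pair $b=(m,\rho)$ with $m\in\Lambda$ and $\rho\in\{\pm1,\pm i\}$. We put $|b|=|m|$. The bond is *crossing* if $m$ and $m+\rho$ lie on opposite sides of the real axis. The crossing bonds with $m_1<0$ are broken. All other bonds are *intact* and form the set $\mathcal B$.

Write $Du(b)=D_\rho u(m)=u(m+\rho)-u(m)$. For functions of two sites, $D_{1\rho}$ and $D_{2\sigma}$ act on the first and second variable. The norm and inner product of $\ell^2(\mathcal B)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Set
$$
\dot{\mathcal H}^1=\{u:\Lambda\to\mathbb R:\ \|Du\|<\infty,\ u(\tfrac12,\tfrac12)=0\},
\qquad
Lu(m)=-\sum_{\rho:\,(m,\rho)\in\mathcal B}D_\rho u(m).
$$
The lattice Hessian is $H=2L$. It satisfies $\langle Du,Dv\rangle=\sum_m Hu(m)v(m)$ for finitely supported $v$.

Let $\omega=\omega_1+i\omega_2$ be the principal square root. Let $\phi\in C^k(\mathbb R)$, $k\ge5$, be even, with $\phi(0)=0$ and $\phi''(0)=1$. For a load $\epsilon\ge0$, and for $u\in\dot{\mathcal H}^1$ constant outside a finite set, the energy is
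$$
\mathcal E(u)=\sum_{b\in\mathcal B}\big[\phi(\epsilon D\omega_2(b)+Du(b))-\phi(\epsilon D\omega_2(b))\big].
$$

### Results

**Theorem A.** *There is a symmetric function $\mathcal G:\Lambda\times\Lambda\to\mathbb R$ with $H\mathcal G(\cdot,s)=\delta_s$ such that, for all $(l,\rho),(s,\sigma)\in\mathcal B$,*
$$
|D_{1\rho}D_{2\sigma}\mathcal G(l,s)|\le\frac{C}{1+|\omega(l)|\,|\omega(s)|\,|\omega(l)-\omega(s)|^{2}}.\tag{1}
$$

**Theorem B.**

1. *$\mathcal E$ has a unique continuous extension to $\dot{\mathcal H}^1$, and this extension is $C^k$.*
2. *There are $\epsilon_0,\eta>0$ such that, for $0\le\epsilon\le\epsilon_0$, $\mathcal E$ has exactly one critical point $\bar u_\epsilon$ in the ball $\|Du\|<\eta$. It minimises $\mathcal E$ on this ball, depends continuously on $\epsilon$, and satisfies $\delta^2\mathcal E(\bar u_\epsilon)[v,v]\ge\frac12\|Dv\|^2$.*
3. *For every $\epsilon\ge0$ and every critical point $\bar u$ there is a constant $C_{\bar u}$ such that*
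$$
|D\bar u(b)|\le C_{\bar u}\,|b|^{-3/2}\log(2+|b|)\qquad(b\in\mathcal B).
$$
*For $\bar u=\bar u_\epsilon$ one can take $C_{\bar u}=C\epsilon$, with $C$ depending only on $\phi$.*

These are the three main theorems of Buze, Hudson and Ortner [1, Theorems 2.3, 2.4 and 2.6]. Their bounds contain an arbitrary $\delta>0$, and compare with ours as follows.

* They state (1) with exponent $2-\delta$. That bound follows from (1) whenever $|\omega(l)-\omega(s)|$ is bounded below, in particular when $|l|/|s|\notin[\frac12,\frac32]$. For the other pairs, what they prove is (1) itself [1, Lemma 4.9]. The printed version with $2-\delta$ is false near the diagonal (Section 5).
* They state $|D\bar u(b)|\lesssim\epsilon|b|^{-3/2+\delta}$. This follows from Theorem B for each critical point with $\epsilon>0$, and uniformly on the small-load branch. Braun and Buze [2] already note that the linear dependence on $\epsilon$ applies only to small loads. For arbitrary critical points at $\epsilon=0$ the printed version is false (Section 5).

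### Previous work

The proof in [1] corrects the continuum Green's function by a finite-energy term. It symmetrises and estimates that term in twelve steps (statements 4.4–4.15). These use cut-offs, a discrete Riemann surface, local energy estimates and an infinite bootstrap.

Buze [3] adapts this method to the Dirichlet problem. Braun and Buze [2] take [1] as input and obtain the next term in the expansions of $\mathcal G$ and $\bar u_\epsilon$. Their expansions already exhibit the exponent in (1) and the logarithm in Theorem B, so I do not claim these rates as new. I know of no earlier proof of the Green's function estimate that avoids the method of [1].

Qian [4, §2], working with a particular potential, shows that the energy is well defined by subtracting a divergence-free flux. I use that device, and the density argument given there, in Section 4.

### What is new

The contribution is the proof of Theorem A, through the formula
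$$
2\mathcal G(m,s)=G(m,s):=g(m-s)+\sum_{n\ge0}h(m+n)\,h(s+n).\tag{2}
$$
Here $g$ is the Green's function of the perfect lattice, and $h$ is an explicit one-dimensional integral.

The motivation is that breaking one more bond is both a rank-one perturbation and a translation of the crack. Summing these perturbations suggests (2), which we verify directly. The sum can also be run in the opposite direction, starting from the completely cracked lattice. We can therefore always move the farther of the two points away from the tip, which makes the estimate short.

The ingredients are classical. Formula (2) is a lattice analogue of Hadamard's variational formula and of the Bueckner–Rice weight function [5]. It has the shape of the inverse of a Toeplitz matrix [6] and of Spitzer's half-line Green's function [7]. The function $h$ comes from a Wiener–Hopf factorisation, a standard tool for lattice cracks [8]. Related exact computations on slit lattices are in [9, 10, 11], and [10] also compares a slit with its translate.

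## 2. The functions $g$ and $h$

Let $L_0$ be the analogue of $L$ with no bonds broken, and $L_1$ the analogue with all crossing bonds broken. Both commute with horizontal translations, and
$$
Lu(m)=L_0u(m)\ \text{ if }m_1>0,\qquad Lu(m)=L_1u(m)\ \text{ if }m_1<0.\tag{3}
$$

For $\xi\in[0,2\pi]$ put
$$
z=e^{i\xi},\qquad t=\sin(\xi/2),\qquad \lambda=e^{-2\operatorname{arsinh}t}\le e^{-t},
$$
and write $\int$ for $\frac1{2\pi}\int_0^{2\pi}d\xi$. We have
$$
\lambda+\lambda^{-1}=2+4t^2=4-z-z^{-1},\tag{4}
$$
so $(x,y)\mapsto z^x\lambda^y$ is discrete harmonic.

Say that a function $\Phi(\xi)$ has *order* $\nu$ if $t^{-\nu}\Phi$ extends smoothly to the closed interval $[0,2\pi]$. Orders add under multiplication. Since
$$
1-z=2t\,e^{i(\xi-\pi)/2},\qquad 1-\lambda=2t\sqrt\lambda,
$$
the four *difference factors* $z^{\pm1}-1$ and $\lambda^{\pm1}-1$ have order $1$. Their reciprocals have order $-1$.

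**Lemma 1.** *If $\Phi$ has order $\nu>-1$, then for $x\in\mathbb Z$ and $y\ge0$,*
$$
\Big|\int\Phi\,z^x\lambda^y\Big|\le C_\Phi\,(1+|x|+y)^{-1-\nu}.
$$

*Proof.* Note that $t$ is comparable to the distance from $\xi$ to $\{0,2\pi\}$. If $|x|\le1+y$, use $\int t^\nu e^{-yt}\lesssim(1+y)^{-1-\nu}$.

Suppose $|x|>1+y$. Since $(1+y)^je^{-yt}\lesssim t^{-j}$, we have $|\partial_\xi^j(\Phi\lambda^y)|\lesssim t^{\nu-j}$ uniformly in $y$. The two end intervals of length $1/|x|$ contribute $O(|x|^{-1-\nu})$. On the remaining interval, integrate by parts $N>1+\nu$ times. The boundary terms are $O(|x|^{-1-j}|x|^{j-\nu})$ for $0\le j<N$, and the last integral is $O(|x|^{-N}|x|^{N-1-\nu})$. ∎

### The Green's functions of $L_0$ and $L_1$

For $x\in\mathbb Z^2$ let
$$
g(x)=\int\frac{z^{x_1}\lambda^{|x_2|}-1}{\lambda^{-1}-\lambda}.
$$
The integrand is bounded, and $g$ is real and even in each coordinate. By (4), $L_0$ maps the integrand to $z^{x_1}$ on the row $x_2=0$ and to zero elsewhere. Hence $L_0g=\delta_0$.

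All second differences of $g$ are $O((1+|x|)^{-2})$. Indeed, if the points involved all lie in $\{x_2\ge0\}$ or all in $\{x_2\le0\}$, each difference contributes a difference factor, and Lemma 1 applies with $\nu=1$. The only other case is a vertical second difference centred on $x_2=0$, and $L_0g=\delta_0$ converts it into a horizontal one.

Define
$$
G_0(m,s)=g(m-s),\qquad
G_1(m,s)=\begin{cases}g(m-s)+g(m-\bar s),&m_2s_2>0,\\ 0,&m_2s_2<0.\end{cases}
$$
Then $L_jG_j(\cdot,s)=\delta_s$ for $j=0,1$. For $j=1$ this holds because $g(m-s)+g(m-\bar s)$ is even in $m_2$, so its crossing differences vanish. We also have
$$
(G_1-G_0)(m,s)=\operatorname{sgn}(m_2s_2)\;g(m_1-s_1,\,|m_2|+|s_2|).\tag{5}
$$
Finally, $|l-\bar s|\ge|l-s|$ when $l_2s_2>0$. Hence, for non-crossing bonds $(l,\rho)$ and $(s,\sigma)$,
$$
|D_{1\rho}D_{2\sigma}G_j(l,s)|\lesssim(1+|l-s|)^{-2}\qquad(j=0,1).\tag{6}
$$

### The function $h$

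For $\Phi$ of order $\nu>-1$ and $m\in\Lambda$, write
$$
[\Phi](m)=\operatorname{sgn}(m_2)\int\Phi\,z^{m_1+1/2}\lambda^{|m_2|+1/2}.
$$
By Lemma 1 and by inspection,
$$
|[\Phi](m)|\lesssim|m|^{-1-\nu},\qquad D_\rho[\Phi](m)=[\mu\Phi](m)\ \text{ for non-crossing }(m,\rho).\tag{7}
$$
Here $\mu$ is a difference factor that depends only on $\rho$ and the sign of $m_2$.

Let $q=3-2\sqrt2$, so that $q+q^{-1}=6$. Using principal branches, define
$$
\alpha=q^{-1/4}\frac{(1-qz)^{1/2}}{(1-z)^{1/2}},\qquad F=\frac{\alpha}{1+\lambda},\qquad h=[F].
$$
The function $h$ is real, since $\xi\mapsto2\pi-\xi$ conjugates the integrand. As $F$ has order $-\frac12$, (7) gives $|h(m)|\lesssim|m|^{-1/2}$, and $|D_\rho h(m)|\lesssim|m|^{-3/2}$ on non-crossing bonds. By (4),
$$
|\alpha|^4=\frac{6-z-z^{-1}}{2-z-z^{-1}}=\Big(\frac{1+\lambda}{1-\lambda}\Big)^2 .
$$
Therefore
$$
(1+\lambda)F=\alpha,\qquad(1-\lambda)F=1/\bar\alpha,\qquad \lambda|F|^2=\frac1{\lambda^{-1}-\lambda}.\tag{8}
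$$

**Lemma 2.**

(a) *$L_0h(m)=0$ if $m_1>0$, and $L_1h(m)=0$ if $m_1<-1$.*

(b) *For fixed $m$, $h(m+n)=O(n^{-3/2})$ as $n\to+\infty$.*

(c) *For every non-crossing bond $(m,\rho)$ and every $s\in\Lambda$,*
$$
\sum_{n\in\mathbb Z}D_\rho h(m+n)\,h(s+n)=D_{1\rho}(G_1-G_0)(m,s).
$$

*Proof.* (a) By (4), both $L_0h$ and $L_1h$ vanish off the rows $m_2=\pm\frac12$. Since $h$ is odd in $m_2$, it suffices to consider $m_2=\frac12$. With $x=m_1+\frac12$, (4) and (8) give
$$
L_0h(m)=\int(1+\lambda)Fz^x=\int\alpha z^x,\qquad
L_1h(m)=\int(1-\lambda)Fz^x=\overline{\int\alpha^{-1}z^{-x}}.
$$
Both $\alpha$ and $\alpha^{-1}$ are holomorphic in $|z|<1$. By Cauchy's theorem the first integral vanishes for $x\ge1$ and the second for $x\le-1$. The passage from radius $r<1$ to radius $1$ is justified by dominated convergence, since $|1-rz|^2\ge r|1-z|^2$ on the unit circle.

(b) On the row $m_2=\frac12$ we have $L_0h-L_1h=2h$. For $m_1>0$, part (a) gives $h(m)=-\frac12L_1h(m)=O(|m|^{-3/2})$. Any other row is reached by finitely many non-crossing differences and oddness.

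(c) Up to the signs of $m_2$ and $s_2$, the two sequences are the Fourier coefficients of
$$
\mu Fz^{m_1+1/2}\lambda^{|m_2|+1/2}\qquad\text{and}\qquad Fz^{s_1+1/2}\lambda^{|s_2|+1/2}.
$$
The first sequence is absolutely summable and the second function is integrable, so Parseval's identity holds. By (8) the sum equals
$$
\operatorname{sgn}(m_2s_2)\int\mu\,\frac{z^{m_1-s_1}\lambda^{|m_2|+|s_2|}}{\lambda^{-1}-\lambda}.
$$
This is $D_{1\rho}$ applied to (5). ∎

## 3. Proof of Theorem A

Define $G=2\mathcal G$ by (2). The series converges by Lemma 2(b), and $G$ is symmetric. For non-crossing $(m,\rho)$, Lemma 2(c) gives a second formula:
$$
D_{1\rho}G(m,s)=D_{1\rho}G_1(m,s)-\sum_{n\le-1}D_\rho h(m+n)\,h(s+n).\tag{9}
$$

**The equation.** If $m_1>0$, apply $L_0$ to (2). If $m_1<0$, compute $L_1G$ from (9), which is possible because $L_1$ uses only non-crossing differences. In either case Lemma 2(a) annihilates every term of the series. By (3), $LG(\cdot,s)=\delta_s$, that is, $H\mathcal G(\cdot,s)=\delta_s$.

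**The estimate for non-crossing bonds.** Put $Q=|\omega(l)||\omega(s)||\omega(l)-\omega(s)|^2$. By symmetry assume $|s|\le|l|$.

If $l_1>0$, use (2) and set $j=0$, $I=\{n\ge0\}$. If $l_1<0$, use (9) and set $j=1$, $I=\{n\le-1\}$. In both cases
$$
D_{1\rho}D_{2\sigma}G(l,s)=D_{1\rho}D_{2\sigma}G_j(l,s)\pm S,\qquad S=\sum_{n\in I}D_\rho h(l+n)\,D_\sigma h(s+n),
$$
and $|l+n|^2\ge|l|^2+n^2$ for $n\in I$.

Let $A_n=D_\rho h(l+n)$ and $W_n=[\mu F/(z-1)](s+n)$, where $\mu$ is the difference factor of $(s,\sigma)$. Then $D_\sigma h(s+n)=W_{n+1}-W_n$, and (7) gives
$$
|A_n|\lesssim|l+n|^{-3/2},\qquad|A_n-A_{n-1}|\lesssim|l+n|^{-5/2},\qquad|W_n|\lesssim|s+n|^{-1/2}.
$$
Summation by parts gives $S=\mp A_{-1}W_0-\sum_{n\in I}(A_n-A_{n-1})W_n$. Hence
$$
|S|\lesssim|l|^{-3/2}|s|^{-1/2}+\sum_{n\in\mathbb Z}(|l|+|n|)^{-5/2}|s_1+n|^{-1/2}.
$$
In the last sum, the terms with $|n|\le2|l|$ contribute $O(|l|^{-5/2}|l|^{1/2})$, and each remaining term is $O(|n|^{-3})$. The sum is therefore $O(|l|^{-2})$. Since $1+Q\lesssim|l|^{3/2}|s|^{1/2}$, we obtain
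$$
|S|\lesssim|l|^{-3/2}|s|^{-1/2}\lesssim(1+Q)^{-1}.
$$

It remains to bound the term with $G_j$. It is zero if $j=1$ and $l_2s_2<0$. Otherwise $l_1>0$ or $l_2s_2>0$, so the arguments of $\omega(l)$ and $\omega(s)$ differ by at most $3\pi/4$. Then
$$
|l-s|^2=|\omega(l)+\omega(s)|^2\,|\omega(l)-\omega(s)|^2\ge(2-\sqrt2)\,Q,
$$
and (6) gives the bound $C(1+Q)^{-1}$.

**Crossing bonds.** If $(l,\rho)$ is intact and crossing, the other three bonds at $l$ are non-crossing. The equation for $G$ gives
$$
D_{1\rho}D_{2\sigma}G(l,s)=\delta_{l,s}-\delta_{l,s+\sigma}-\sum_{\rho'\ne\rho}D_{1\rho'}D_{2\sigma}G(l,s).
$$
The Kronecker terms occur only when $l$ and $s$ are equal or joined by an intact bond, and then $Q\lesssim1$. So (1) extends to all intact $(l,\rho)$ when $(s,\sigma)$ is non-crossing. The same argument in the second variable removes this last restriction. ∎

## 4. Proof of Theorem B

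Let $X=D\dot{\mathcal H}^1$. It is a closed subspace of $\ell^2(\mathcal B)$, because the cracked lattice is connected. Let $P$ be the orthogonal projection onto $X$.

**Density.** Gradients of finitely supported functions are dense in $X$. Indeed, the gradients of the truncations $\max(-N,\min(u,N))$ converge to $Du$ by dominated convergence, so we may assume that $u$ is bounded. The cut-off
$$
\chi_R(m)=\max\big(0,\min(1,\,2-\log|m|/\log R)\big)
$$
satisfies $\|D\chi_R\|^2\lesssim1/\log R$. The product rule then gives $D(\chi_Ru)\to Du$.

### Part 1: the energy

The function $\omega_1$ is continuous on $\mathbb C$ and vanishes on $(-\infty,0]$. For a bond $b=(m,\rho)$ with midpoint $c=m+\rho/2$, define, as in [4],
$$
J(b)=\omega_1(c-i\rho/2)-\omega_1(c+i\rho/2).
$$
This flux changes sign when the bond is reversed and vanishes on broken bonds. Its sum over the four bonds at any site telescopes to zero. Hence $\sum_{\mathcal B}J\,Dv=0$ for finitely supported $v$.

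Put $a=D\omega_2$, $f=a-J$ and $\psi(\tau)=\phi'(\tau)-\tau$. For an intact bond, the open disc of radius $\frac12$ about $c$ misses $(-\infty,0]$. For large $|b|$, Taylor's formula in this disc shows that $a(b)$ and $J(b)$ both equal $\operatorname{Im}(\rho\,\omega'(c))+O(|b|^{-3/2})$. Thus
$$
|a(b)|\lesssim|b|^{-1/2},\qquad|f(b)|\lesssim|b|^{-3/2},\qquad|\psi(\tau)|\lesssim|\tau|^3\ \text{ on bounded sets}.\tag{10}
$$
The last bound holds because $\phi$ is even and $\phi''(0)=1$. In particular $\epsilon f+\psi(\epsilon a)\in\ell^2$.

Let $u$ be constant outside a finite set and put $w=Du$. Subtracting $\epsilon\sum Jw=0$ gives
$$
\mathcal E(u)=\sum_{\mathcal B}\big[\phi(\epsilon a+w)-\phi(\epsilon a)-\phi'(\epsilon a)w\big]+\langle\epsilon f+\psi(\epsilon a),w\rangle .
$$
The right side converges absolutely for every $w\in\ell^2$. By Taylor's formula it is $C^k$, with $j$-th derivative
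$$
(w_1,\dots,w_j)\mapsto\sum_{\mathcal B}\phi^{(j)}(\epsilon a+w)\,w_1\cdots w_j\qquad(2\le j\le k).
$$
Here we use $\|w\|_\infty\le\|w\|$, the bound $\sum|w_1\cdots w_j|\le\|w_1\|\cdots\|w_j\|$, and the uniform continuity of $\phi^{(j)}$ on bounded sets. Density makes the extension unique, and part 1 follows.

The first variation is $\delta\mathcal E(u)[v]=\langle w+\epsilon f+\psi(\epsilon a+w),Dv\rangle$. So $u$ is critical if and only if
$$
w=T_\epsilon(w):=-P\big(\epsilon f+\psi(\epsilon a+w)\big).\tag{11}
$$

### Part 2: small loads

Choose $\eta>0$ with $|\psi'|\le\frac12$ on $[-2\eta,2\eta]$. By (10), $\|T_\epsilon(0)\|\le C_0\epsilon$ for $\epsilon\le1$. Choose $\epsilon_0\in(0,1]$ with $\epsilon_0\|a\|_\infty\le\eta$ and $2C_0\epsilon_0<\eta$.

For $\epsilon\le\epsilon_0$, the map $T_\epsilon$ is a $\frac12$-contraction of $\{w\in X:\|w\|\le\eta\}$ into itself. Its unique fixed point $D\bar u_\epsilon$ satisfies
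$$
\|D\bar u_\epsilon\|\le2C_0\epsilon<\eta.\tag{12}
$$
The fixed point is continuous in $\epsilon$ because $T_\epsilon(w)$ is, by (10) and dominated convergence. Throughout the ball,
$$
\delta^2\mathcal E(u)[v,v]=\sum_{\mathcal B}\big(1+\psi'(\epsilon a+w)\big)(Dv)^2\ge\tfrac12\|Dv\|^2 .
$$
This gives stability and, by convexity, minimality.

### Part 3: decay

For $b=(l,\rho)$ and $b'=(s,\sigma)$ in $\mathcal B$, put $K_b(b')=D_{1\rho}D_{2\sigma}\mathcal G(l,s)$. Theorem A gives
$$
|K_b(b')|\lesssim\begin{cases}|l|^{-3/2}|s|^{-1/2},&|s|\le|l|/2,\\ (1+|l-s|)^{-2},&|l|/2<|s|<2|l|,\\ |l|^{-1/2}|s|^{-3/2},&|s|\ge2|l|.\end{cases}\tag{13}
$$
Let $\theta(R)=R^{-3/2}\log(2+R)$. This function is decreasing, and $\theta(R)\le3\theta(2R)$. Summing over the three ranges in (13) gives
$$
\sum_{b'}|K_b(b')|\,|b'|^{-3/2}\lesssim\theta(|b|).\tag{14}
$$

The field $K_b$ is a gradient, and it lies in $X$ by (13). The equation for $\mathcal G$ gives $\langle K_b,Dv\rangle=Dv(b)$ for finitely supported $v$. By density, $\langle K_b,w\rangle=w(b)$ for all $w\in X$. It follows that $\|K_b\|\le1$ and that $(Py)(b)=\langle K_b,y\rangle$ for all $y\in\ell^2$.

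Now let $w=D\bar u$ solve (11), and put
$$
\kappa=\epsilon+\|w\|,\qquad M(R)=\sup_{|b|\ge R}|w(b)|.
$$
The implied constants below depend only on $\phi$ and an upper bound for $\kappa$. By (10) and (11),
$$
|w(b)|\lesssim\sum_{b'}|K_b(b')|\,\big(\epsilon|b'|^{-3/2}+|w(b')|^3\big).
$$
The terms with $\epsilon$ are bounded by (14). The cubic terms with $|b'|\le|b|/2$ contribute $O(|b|^{-3/2}\|w\|^3)$, by (13). The other cubic terms contribute at most $M(|b|/2)^2\|w\|$, by Cauchy–Schwarz. Hence
$$
M(2R)\le C_1\kappa\,\big(\theta(R)+M(R)^2\big)\qquad(R\ge\tfrac12).
$$

We finish with a standard dyadic iteration, as in [12]. Since $w\in\ell^2$, there is $R_0\ge\frac12$ with $C_1\kappa M(R_0)\le\frac14$. The ratio $N=M/\theta$ then satisfies
$$
N(2R)\le3C_1\kappa+\tfrac34N(R)\quad(R\ge R_0),\qquad N(R)\le\frac{\kappa}{\theta(2R_0)}\quad(\tfrac12\le R\le2R_0).
$$
By induction, $N\le\kappa\max\{12C_1,\,1/\theta(2R_0)\}$ on $[\frac12,\infty)$. This is the asserted decay.

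For $\bar u=\bar u_\epsilon$, (12) gives $M\le\kappa\le(1+2C_0)\epsilon$. After decreasing $\epsilon_0$ we may take $R_0=\frac12$ for all $\epsilon\le\epsilon_0$. This gives $C_{\bar u}=C\epsilon$. ∎

## 5. Two corrections to the printed statements in [1]

This section is not used in the proofs. It justifies the two qualifications made in Section 1.

**The exponent $2-\delta$ fails near the diagonal.** Let $\mathcal G$ be any Green's function, and take $l=s+1$ and $\sigma=1$. The equation $H\mathcal G(\cdot,s)=\delta_s$ gives $\sum_\rho D_{1\rho}D_{2\sigma}\mathcal G(l,s)=-\frac12$, where the sum is over the intact bonds at $l$. So some mixed difference has modulus at least $\frac18$. However,
$$
|\omega(l)||\omega(s)||\omega(l)-\omega(s)|^{2-\delta}\asymp|s|^{\delta/2}\to\infty\qquad\text{as }|s|\to\infty,
$$
so the printed bound tends to zero.

**The factor $\epsilon$ fails for general critical points at $\epsilon=0$.** Take neighbouring sites $p,p'$ far from the crack. Let $u\in\dot{\mathcal H}^1$ equal $G(\cdot,p)-G(\cdot,p')$ up to a constant. Then $\langle Du,Dv\rangle=2(v(p)-v(p'))$ for all $v$ of finite energy. So $\tau_0=u(p)-u(p')$ is positive, and $u$ is the unique minimiser of $\|Dv\|$ with its values at $p$ and $p'$.

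Truncation gives $u(p')\le u\le u(p)$. By the strong maximum principle, both inequalities are strict off $\{p,p'\}$. Since $Du\in\ell^2$, there is $\tau_1\in(0,\tau_0)$ with $|Du|\le\tau_1$ on every bond not joining $p$ and $p'$. Choose a smooth even $\phi$ with $\phi(\tau)=\tau^2/2$ for $|\tau|\le\tau_1$ and $\phi'(\tau_0)=\tau_0-1$. As $Lu=\delta_p-\delta_{p'}$, the forces balance at every site, so $u$ is critical at $\epsilon=0$.

The printed bound would force $u$ minus a constant to have finite, nonempty support. Then $Lu$ would be nonzero just left of a leftmost point of that support and just right of a rightmost one. These two sites are not neighbours, which contradicts $Lu=\delta_p-\delta_{p'}$.
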